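\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\dis}{\mathrm{dis}}

\begin{document}
\title[Strauss's theorem on spectral approximation]{A short proof of Strauss's theorem on spectral approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given that Strauss's filtered Galerkin method approximates eigenvalues and eigenspaces of a semi-bounded self-adjoint operator without spectral pollution. The proof needs no convergence theorem for spectral families and no contour integrals, treats bounded and unbounded operators together, and yields error bounds.

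\vspace{4pt}\noindent\emph{Keywords:} Galerkin method, spectral pollution, spectral projection, eigenvalues in gaps.

\vspace{4pt}\noindent\emph{2020 Mathematics Subject Classification:} 47A58, 47A75.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
We shall give a short, self-contained proof of the main result of Strauss's paper \cite[Theorem 4.3]{strauss}, with the same hypotheses and all of its conclusions. In an interval $\Delta$ which avoids the essential spectrum of a self-adjoint operator, the Galerkin method may produce spurious eigenvalues. For this \emph{spectral pollution}, and for other remedies, see for example \cite{DP,HS,LS}. Strauss's remedy is to compress a fixed finite-rank projection to the span of the Galerkin eigenvectors belonging to $\Delta$, and to discard the directions in which the compression is small. His theorem says that what remains converges to the true eigenspace, and that the corresponding Galerkin eigenvalues converge to the true eigenvalues.

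The only proof known to us is the original one, which draws on perturbation theory in two places. Firstly, the Galerkin spectral projections must be shown to converge strongly. For bounded operators this is quoted from the Rellich--Kato theory of convergent spectral families; see \cite[Section VIII.1]{katopert}. For semi-bounded operators the problem is transferred to the resolvent, the trial spaces are transformed by a square root of the operator, and a further calculation returns to the form norm. Convergence in the underlying Hilbert space can also be read from \cite[Example 5.1]{VV} and the recent treatment \cite[Lemma 2.12]{TWXZ}, which passes through resolvent convergence, the Stone--Weierstrass theorem and vague convergence of spectral measures. Secondly, the filtered subspaces must be shown to converge. For this, Strauss proves convergence of the spectra of the compressions, compares Riesz integrals, and then argues again in the form norm, using Kato's inequality between the two one-sided gaps.

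Each of these stages is replaced here by a single lemma. The first iterates two inequalities for Hermitian matrices. The second shows that the true spectral projection maps the filtered subspace bijectively onto the true eigenspace, and hardly moves its vectors. All the convergence statements are read off from this bijection. The plan of combining strong convergence with finite rank is Strauss's, as is the use of a uniform bound for the Galerkin operators on their spectral subspaces. Detecting a spectral subspace by powers of the operator is an idea from the proofs of the spectral theorem by Lengyel and Stone \cite{LeSt} and by Leinfelder \cite{lein}. Centring the interval in order to compare a norm with the norm of an inverse is the device behind the $\sin\theta$ theorem of Davis and Kahan \cite{DK}, and our second lemma is akin to Wedin's version of that theorem for singular subspaces \cite{wedin}. The Ritz projection and the comparison of Rayleigh quotients are standard in finite element analysis; see \cite{SF}. No result from these works is assumed. We use only basic facts about a single self-adjoint operator and its form, and the min-max principle for matrices.

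Section 2 contains the notation and the convergence of the Galerkin spectral projections. In Section 3, we construct the bijection and deduce Strauss's theorem, which is contained in Theorem \ref{main}. In Section 4, an example shows that the accompanying error bounds have the correct order.

\section{Galerkin spectral projections}

We adopt the setting of \cite{strauss}. Let $A$ be a self-adjoint operator, bounded from below, on an infinite-dimensional Hilbert space $\cH$; bounded operators are included. Let $\fa$ be its form and $m=\min\sigma(A)$. The form domain is a Hilbert space $\cH_\fa$ with
\[
\langle u,v\rangle_\fa=\fa[u,v]-(m-1)\langle u,v\rangle,\quad\text{and}\quad\Vert u\Vert\le\Vert u\Vert_\fa.
\]
Fix $\Delta=[a,b]$ with $a<b$, $a,b\in\rho(A)$ and $\Delta\cap\sigma_{\ess}(A)=\varnothing$. The eigenvalues of $A$ in $\Delta$, counted with multiplicity, are $\lambda_1\le\dots\le\lambda_d$, where $1\le d<\infty$. Their eigenvectors span $\cL(\Delta)$, and $E$ is the orthogonal projection onto this subspace. The gap between two subspaces is
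\[
\hat\delta(\cM,\cN)=\max\{\delta(\cM,\cN),\delta(\cN,\cM)\},\qquad
\delta(\cM,\cN)=\sup_{u\in\cM,\,\Vert u\Vert=1}\dist(u,\cN),
\]
and $\hat\delta_\fa$ is the same quantity measured in $\cH_\fa$. The Hausdorff distance is written $d_H$.

On a finite-dimensional subspace $\cN\subset\cH_\fa$, the form $\fa$ is represented, with respect to $\langle\cdot,\cdot\rangle$, by a self-adjoint operator. Its eigenvalues are the Galerkin eigenvalues $\sigma(A,\cN)$. We are given finite-dimensional trial spaces $\cL_n\subset\cH_\fa$ such that
\begin{equation}\label{dense}
\min_{x\in\cL_n}\Vert v-x\Vert_\fa\to0\quad\forall v\in\cH_\fa.
\end{equation}
Let $A_n$ represent $\fa$ on $\cL_n$, and let $\cL_n(\Delta)$ be the span of the eigenvectors of $A_n$ with eigenvalues in $\Delta$. We write $P_n$ and $Q_n$ for the orthogonal projections in $\cH$ onto $\cL_n$ and $\cL_n(\Delta)$, respectively.

Translating $A$ and $\Delta$ by $1-m$ changes none of these norms, subspaces or projections, and translates all eigenvalues equally. In the proofs we therefore take $m=1$. Then $\langle u,v\rangle_\fa=\fa[u,v]$, $A_n\ge1$ and $b\ge1$.

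For $v\in\Dom(A)$, let $v_n$ be its Ritz projection, that is, its orthogonal projection in $\cH_\fa$ onto $\cL_n$. For every $x\in\cL_n$ we have $\langle A_nv_n,x\rangle=\fa[v,x]=\langle Av,x\rangle$, so $A_nv_n=P_nAv$. By \eqref{dense} and the density of $\cH_\fa$ in $\cH$, $P_n\to I$ strongly. Hence
\begin{equation}\label{ritz}
\Vert v_n-v\Vert_\fa\to0\quad\text{and}\quad\Vert A_nv_n-Av\Vert\to0.
\end{equation}

\begin{lemma}\label{strong}
For every $f\in\cH$ we have $\Vert(Q_n-E)f\Vert_\fa\to0$.
\end{lemma}
\begin{proof}
We rescale $\Delta$ to $[-1,1]$ by setting
\[
B=\frac{2A-a-b}{b-a}\quad\text{and}\quad B_n=\frac{2A_n-a-b}{b-a}.
\]
The projection $Q_n$ retains exactly those eigenvectors of $B_n$ whose eigenvalues have modulus at most $1$. Therefore
\begin{equation}\label{matrix}
\Vert Q_nB_nx\Vert\le\Vert Q_nx\Vert\quad\text{and}\quad\Vert(I-Q_n)x\Vert\le\Vert(I-Q_n)B_nx\Vert\quad\forall x\in\cL_n.
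\end{equation}
For $h\in\cH$, put $p(h)=\limsup_n\Vert Q_nh\Vert$ and $q(h)=\limsup_n\Vert(I-Q_n)h\Vert$; both are at most $\Vert h\Vert$. Take $x=v_n$ in \eqref{matrix}. Since $v_n\to v$ and $B_nv_n\to Bv$ by \eqref{ritz}, we obtain
\begin{equation}\label{limit}
p(Bv)\le p(v)\quad\text{and}\quad q(v)\le q(Bv)\quad\forall v\in\Dom(A).
\end{equation}
Let $B_-$ and $B_+$ be the parts of $B$ in $\cL(\Delta)$ and $\cL(\Delta)^\perp$. As $\pm1\in\rho(B)$, their spectra lie in $(-1,1)$ and $\mathbb{R}\setminus[-1,1]$, respectively, so $\Vert B_-\Vert<1$ and $\Vert B_+^{-1}\Vert<1$. Write $f=u+g$ with $u=Ef$. Applying \eqref{limit} $k$ times gives
\[
p(g)\le p(B_+^{-k}g)\le\Vert B_+^{-1}\Vert^k\Vert g\Vert\quad\text{and}\quad
q(u)\le q(B_-^ku)\le\Vert B_-\Vert^k\Vert u\Vert.
\]
Letting $k\to\infty$, we find $p(g)=q(u)=0$. Thus $Q_nf-u=Q_ng-(I-Q_n)u\to0$ in $\cH$.

Now let $u_n$ be the Ritz projection of $u$, and set $x_n=Q_nf-u_n\in\cL_n$. Then $\Vert x_n\Vert\to0$, and $(A_nx_n)$ is bounded because $\Vert A_nQ_nf\Vert\le b\Vert f\Vert$ and $A_nu_n\to Au$. Hence $\Vert x_n\Vert_\fa^2=\langle A_nx_n,x_n\rangle\to0$. Since also $\Vert u_n-u\Vert_\fa\to0$, the lemma follows.
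\end{proof}

\section{Approximation of $\sigma(A)\cap\Delta$}

We now fix a finite-dimensional subspace $\cL\subset\cH$ with $\delta(\cL(\Delta),\cL)<1$, and write $P$ for the orthogonal projection onto $\cL$. No non-zero vector of $\cL(\Delta)$ is orthogonal to $\cL$, so
\begin{equation}\label{gamma}
\gamma:=\min\big\{\Vert Pu\Vert^2:u\in\cL(\Delta),\ \Vert u\Vert=1\big\}\in(0,1].
\end{equation}
The operator $Q_nP|_{\cL_n(\Delta)}$ is self-adjoint, with quadratic form $\Vert Px\Vert^2$ and hence with spectrum in $[0,1]$. Strauss's filtered subspace $\cM_n\subset\cL_n(\Delta)$ is the span of its eigenvectors with eigenvalues in $[\gamma/2,1]$. Applying Lemma \ref{strong} to a basis of $\cL$, we see that
\begin{equation}\label{eps}
\varepsilon_n:=\frac2\gamma\max\big\{\Vert(Q_n-E)f\Vert_\fa:f\in\cL,\ \Vert f\Vert=1\big\}\to0.
\end{equation}
Note also that $E$ is an orthogonal projection in $\cH_\fa$ as well as in $\cH$. Indeed, $\fa[w-Ew,u]=\langle w-Ew,Au\rangle=0$ for all $w\in\cH_\fa$ and $u\in\cL(\Delta)$.

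\begin{lemma}\label{bij}
We have
\begin{equation}\label{near}
\Vert w-Ew\Vert_\fa\le\varepsilon_n\Vert w\Vert\quad\forall w\in\cM_n.
\end{equation}
If $\varepsilon_n\le1/2$, then $E$ maps $\cM_n$ bijectively onto $\cL(\Delta)$.
\end{lemma}
\begin{proof}
By the definition of $\cM_n$, each $w\in\cM_n$ is of the form $w=Q_nPy$ with $y\in\cM_n$ and $\Vert y\Vert\le2\Vert w\Vert/\gamma$. Since $Ew$ is the point of $\cL(\Delta)$ nearest to $w$ in $\cH_\fa$,
\[
\Vert w-Ew\Vert_\fa\le\Vert w-EPy\Vert_\fa=\Vert(Q_n-E)Py\Vert_\fa\le\varepsilon_n\Vert w\Vert.
\]

Let $\varepsilon_n\le1/2$. Then \eqref{near} shows that $E$ is injective on $\cM_n$. Suppose that $u\in\cL(\Delta)$ is a unit vector orthogonal to $E\cM_n$. For all $w\in\cM_n$ we have $\langle Q_nu,w\rangle=\langle u,w\rangle=\langle u,Ew\rangle=0$. So $Q_nu$ is a combination of the eigenvectors of $Q_nP|_{\cL_n(\Delta)}$ with eigenvalues below $\gamma/2$, and $\Vert PQ_nu\Vert^2\le\gamma/2$. Taking adjoints, we also have $\Vert P(E-Q_n)\Vert=\Vert(E-Q_n)P\Vert\le\gamma\varepsilon_n/2\le\sqrt\gamma/4$. Then
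\[
\sqrt\gamma\le\Vert Pu\Vert\le\Vert PQ_nu\Vert+\Vert P(E-Q_n)u\Vert\le\Big(\frac1{\sqrt2}+\frac14\Big)\sqrt\gamma<\sqrt\gamma.
\]
This contradiction shows that $E\cM_n=\cL(\Delta)$.
\end{proof}

The assertions up to and including \eqref{conv} in the following theorem make up \cite[Theorem 4.3]{strauss}, for bounded and semi-bounded $A$ alike. The bounds \eqref{gapbound} and \eqref{eigbound} are a by-product of the proof.

\begin{theorem}\label{main}
Suppose that $\delta(\cL(\Delta),\cL)<1$. Then $\min\sigma_{\dis}(EPE)=\gamma>0$ and
\begin{equation}\label{conv}
\begin{gathered}
\hat\delta(\cM_n,\cL(\Delta))\to0,\qquad\hat\delta_\fa(\cM_n,\cL(\Delta))\to0,\\
d_H\big(\sigma(A,\cM_n),\{\lambda_1,\dots,\lambda_d\}\big)\to0.
\end{gathered}
\end{equation}
More precisely, whenever $\varepsilon_n\le1/2$ we have $\dim\cM_n=d$,
\begin{equation}\label{gapbound}
\hat\delta(\cM_n,\cL(\Delta))\le2\varepsilon_n\quad\text{and}\quad\hat\delta_\fa(\cM_n,\cL(\Delta))\le2\varepsilon_n,
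\end{equation}
and the Galerkin eigenvalues $\mu_{n,1}\le\dots\le\mu_{n,d}$ of $A$ on $\cM_n$ satisfy
\begin{equation}\label{eigbound}
\vert\mu_{n,j}-\lambda_j\vert\le(b-m+1)\varepsilon_n^2,\quad j=1,\dots,d.
\end{equation}
\end{theorem}
\begin{proof}
The operator $EPE$ vanishes on the infinite-dimensional space $\cL(\Delta)^\perp$, and on $\cL(\Delta)$ it has the positive definite quadratic form $\Vert Pu\Vert^2$. The first assertion therefore follows from \eqref{gamma}.

Let $\varepsilon_n\le1/2$. By Lemma \ref{bij}, the map $w\mapsto Ew$ is a linear bijection from $\cM_n$ to $\cL(\Delta)$, so $\dim\cM_n=d$. From \eqref{near} we get $\Vert w\Vert\le2\Vert Ew\Vert$, and hence
\[
\Vert w-Ew\Vert_\fa\le2\varepsilon_n\min\{\Vert w\Vert,\Vert Ew\Vert\}\quad\forall w\in\cM_n.
\]
As $\Vert\cdot\Vert\le\Vert\cdot\Vert_\fa$, this bounds both one-sided gaps in both norms, and proves \eqref{gapbound}.

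Write $R(x)=\fa[x,x]/\Vert x\Vert^2$ for the Rayleigh quotient. Let $w\in\cM_n$ with $\Vert w\Vert=1$, and put $z=w-Ew$. The vectors $Ew$ and $z$ are orthogonal in both $\cH$ and $\cH_\fa$, so
\[
R(w)=R(Ew)\big(1-\Vert z\Vert^2\big)+\Vert z\Vert_\fa^2.
\]
Here $1\le R(Ew)\le b$ and $\Vert z\Vert\le\Vert z\Vert_\fa\le\varepsilon_n$. Thus $R(w)-R(Ew)$ is the difference of two numbers in $[0,b\varepsilon_n^2]$, and $\vert R(w)-R(Ew)\vert\le b\varepsilon_n^2$. By the min-max principle in $\cM_n$ and in $\cL(\Delta)=E\cM_n$,
\[
\mu_{n,j}=\min_{\mathcal{V}}\max_{w\in\mathcal{V},\,\Vert w\Vert=1}R(w)\quad\text{and}\quad
\lambda_j=\min_{\mathcal{V}}\max_{w\in\mathcal{V},\,\Vert w\Vert=1}R(Ew),
\]
where $\mathcal{V}$ runs through the $j$-dimensional subspaces of $\cM_n$. Hence $\vert\mu_{n,j}-\lambda_j\vert\le b\varepsilon_n^2$, which is \eqref{eigbound} with our normalisation $m=1$. Finally, \eqref{conv} follows from \eqref{eps}, \eqref{gapbound} and \eqref{eigbound}.
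\end{proof}

\section{An example}

The proof is now complete. The following calculation shows that the powers of $\varepsilon_n$ in Theorem \ref{main} cannot be raised.

\begin{example}
Let $\cH$ have the orthonormal basis $e,g_1,h_1,g_2,h_2,\dots$, and set
\[
Ae=\tfrac12e,\quad Ag_k=h_k,\quad Ah_k=g_k,\quad
\cL_n=\Span\{e,g_1,\dots,g_n,h_1,\dots,h_{n-1}\}.
\]
Then $\sigma_{\ess}(A)=\{-1,1\}$ and $m=-1$. With $\Delta=[-3/4,3/4]$ we have $\cL(\Delta)=\Span\{e\}$ and $\cL_n(\Delta)=\Span\{e,g_n\}$, where $g_n$ belongs to the spurious Galerkin eigenvalue $0$. Choose $t_k>0$ with $\sum t_k^2=1$, and let $\cL$ be spanned by $e+\sum t_kg_k$. Then $\gamma=1/2$, $\varepsilon_n=4t_n$ and $\cM_n=\Span\{e+t_ng_n\}$, so that
\[
\hat\delta(\cM_n,\cL(\Delta))=\frac{t_n}{\sqrt{1+t_n^2}}\quad\text{and}\quad
\lambda_1-\mu_{n,1}=\frac{t_n^2}{2(1+t_n^2)}.
\]
These errors have exact order $\varepsilon_n$ and $\varepsilon_n^2$. Moreover $\cL(\Delta)\subset\cL_n$ for every $n$, so $\varepsilon_n$ cannot in general be replaced by a multiple of the distance from $\cL(\Delta)$ to $\cL_n$.
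\end{example}

\section{Conclusions}
Strauss's theorem rests on two elementary facts. The matrix inequalities \eqref{matrix} survive the passage to the limit, and iterating them forces the Galerkin spectral projections to converge. Every filtered vector is the image under $Q_n$ of a vector of comparable size in the fixed space $\cL$, where that convergence is uniform. The single estimate \eqref{near} which results, together with the surjectivity in Lemma \ref{bij}, controls the eigenspace in both norms and the eigenvalues with their multiplicities.

\end{document}
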